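# A short computation of the one-term homology of $f$-spindles and block spindles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Crans, Przytycki and Putyra computed the normalized one-term distributive homology of finite $f$-spindles. We give a short proof of their theorem, in all degrees and including torsion, by reading off the cokernel of the differential from a presentation with two families of relations. The same presentation gives their theorem on the first homology of block spindles. A small addition determines the normalized homology of every finite block spindle.

## 1. Introduction

### Definitions

Let $X$ be a set partitioned into nonempty *blocks*, and let $f\colon X\to X$ map each block into itself. The associated *block spindle* is $X$ with the idempotent, self-distributive operation
$$x\star y=\begin{cases}y&\text{if $x$ and $y$ lie in the same block,}\\ fy&\text{otherwise.}\end{cases}$$
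An *$f$-spindle* is the case $X=X_0\sqcup\{b\}$, with blocks $X_0$ and $\{b\}$.

The *orbits* of $f$ are the components of the graph with arrows $x\to fx$. A finite orbit contains exactly one cycle. For a block $Y$, let $r_Y$ be the number of orbits in $Y$, let $s_Y=|Y\setminus f(Y)|$, and let $\ell_Y$ be the greatest common divisor of the lengths of the cycles in $Y$. We write $\mathbb Z_k=\mathbb Z/k\mathbb Z$.

The *one-term complex* [P, PS] is freely generated in degree $n\ge0$ by the words $w=(w_0,\dots,w_n)$ in $X$. Its differential is
$$\partial=\sum_i(-1)^id^i,\qquad d^iw=(w_0\star w_i,\dots,w_{i-1}\star w_i,w_{i+1},\dots,w_n),$$
and its homology is $H_n(X)$. Call a word *reduced* if adjacent letters are distinct. Setting all other words equal to zero gives a quotient complex, whose homology is the *normalized homology* $H^N_n(X)$. The group $\widetilde H_0^N(X)$ is the kernel of the augmentation $H_0^N(X)\to\mathbb Z$, which sends each letter to $1$.

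### Known results

Przytycki and Sikora [PS] introduced these spindles and conjectured the ranks of the homology of $f$-spindles. Crans, Przytycki and Putyra proved the following two theorems. The first is the main theorem of their paper.

**Theorem A** [CPP, Theorem 4.3]. *Let $X=X_0\sqcup\{b\}$ be a finite $f$-spindle, and let $r,s,\ell$ be the invariants of $X_0$. Then*
$$\widetilde H^N_0(X)\cong\mathbb Z^{r},\qquad H^N_1(X)\cong\mathbb Z^{(r-1)|X_0|+2r}\oplus\mathbb Z_\ell^{\,s},$$
$$H^N_n(X)\cong\Big(\mathbb Z^{(r-1)|X|^2+|X|}\oplus\mathbb Z_\ell^{\,s|X|}\Big)^{\oplus(|X|-1)^{n-2}}\qquad(n\ge2).$$
*In particular, $H^N_{n+1}(X)\cong H^N_n(X)^{\oplus(|X|-1)}$ for $n\geq2$.*

**Theorem B** [CPP, Theorem 5.4]. *Let $X$ be a block spindle, possibly infinite, with blocks $\{b\}$ and $X_i$ $(i\in I)$. Put $X_i^+=X_i\sqcup\{b\}$. Then*
$$H_1(X)\cong F\oplus\bigoplus_{i\in I}H_1(X_i^+),$$
*where $F$ is free of rank $\sum_{i\ne j}r_{X_i}|X_j|$. Every finite abelian group is the torsion subgroup of $H_1$ of some finite spindle.*

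The proof of Theorem A in [CPP] is the only one I know of. It introduces an auxiliary subcomplex and finds a basis of three types of cycles for the homology of the quotient. It then studies the kernel and cokernel of the connecting map in the long exact sequence. The cokernel needs a case analysis, which ends with alternating words $(v,b,z_0,b,z_1,b,\dots)$ of unbounded length. Finally, six families of generators are counted.

Later work treats the degenerate homology of spindles [PP] and the two-term homology of block spindles with a one-element block [CMP].

### What is new

The proof below has no auxiliary complex, long exact sequence or classification of cycles, and it treats all positive degrees at once. Two things make this possible.

* We compute only the cokernel of $\partial$. It has the same torsion as the homology, and the ranks follow by subtraction.
* We never evaluate the sums of higher faces case by case. One identity, (5) below, replaces the analysis of alternating words.

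The classes $(fy,y,\dots)$ and the idea of eliminating generators along the arrows of $f$ are taken from [CPP]. No result of that paper is used.

The argument works equally well for any number of blocks, so we prove a stronger statement. Let $R$ be the number of orbits of $f$ on all of $X$. Let $c_n$ be the number of reduced words with $n$ letters, so that $c_0=1$ and $c_n=|X|(|X|-1)^{n-1}$ for $n\geq1$.

**Theorem 1.** *Let $X$ be a finite block spindle with a one-element block $\{b\}$. Then $H_0^N(X)\cong\mathbb Z^R$, and for $n\ge1$*
$$H_n^N(X)\cong\mathbb Z^{\beta_n}\oplus\bigoplus_{\text{blocks }Y}\mathbb Z_{\ell_Y}^{\,s_Yc_{n-1}},\tag{1}$$
*where $\beta_1=(R-2)|X|+R$ and $\beta_n=\big((R-2)|X|+1\big)c_{n-1}$ for $n\ge2$.*

For an $f$-spindle we have $R=r+1$ and $s_{\{b\}}=0$, and Theorem 1 becomes exactly Theorem A.

Section 2 is the complete proof of Theorem 1. Section 3 derives Theorem B. Section 4 removes the hypothesis of a one-element block, a case postponed in [CPP, Remark 5.6].

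## 2. Proof of Theorem 1

Let $C$ be the normalized complex, in which non-reduced words are zero. Put $Q_n=C_n/\partial C_{n+1}$. Let $W_n$ be the set of reduced words with $n$ letters. We call $w$ the *tail* of the word $(x,w)$.

**Lemma.** *Let $Y$ be a finite block, $A$ an abelian group and $\tau\in A$. Adjoin to $A$ generators $e_x$ $(x\in Y)$ subject to $e_{fx}=e_x+\tau$. The resulting abelian group is $A/\langle\ell_Y\tau\rangle\oplus\mathbb Z^{r_Y}$. As a basis of the second summand we may take any one $e_x$ from each orbit.*

*Proof.* In each orbit, delete one arrow of the cycle. What remains is a tree, and its relations eliminate all the $e_x$ of the orbit except the chosen one. The relation of the deleted arrow can be replaced by the sum of the relations around the cycle. That sum is $k\tau=0$, where $k$ is the length of the cycle. ∎

### Step 1. A presentation of $Q_n$

For a block $Y$ and a word $w$, put
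$$\theta_Y(w)=\sum_{i:\,w_i\in Y}(-1)^i(fw_i,w_i,d^iw),\qquad \eta_Y(w)=\sum_{i:\,w_i\in Y}(-1)^i(w_i,fw_i,d^iw).$$
For $i\ge1$ the word $d^iw$ begins with $w_0\star w_i$. Given $w_i\in Y$, this letter is $w_i$ if $w_0\in Y$ and $fw_i$ otherwise. Hence
$$\theta_Y(w)=(fw_0,w)\ \text{ if } w_0\in Y,\qquad\qquad \eta_Y(w)=0\ \text{ if } w_0\notin Y.\tag{2}$$

The group $C_{n+1}$ is spanned by the words $(a,x,w)$ with $a,x\in X$ and $w\in W_n$. By definition,
$$\partial(a,x,w)=(x,w)-(a\star x,w)+\sum_i(-1)^i(a\star w_i,\,x\star w_i,\,d^iw).$$
If $a$ and $x$ lie in the same block, this is zero. Suppose instead that $a\in Z$ and $x\in Y$ for distinct blocks $Z,Y$. The terms with $w_i\notin Y\cup Z$ begin with $(fw_i,fw_i)$ and vanish, so
$$\partial(a,x,w)=(x,w)-(fx,w)+\theta_Y(w)+\eta_Z(w).\tag{3}$$

It follows that $Q_n$ is $C_n$ modulo the following relations, taken over all blocks $Y$, all $x\in Y$ and all $w\in W_n$:
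$$\text{(I)}\quad (fx,w)=(x,w)+\theta_Y(w),\qquad\qquad\text{(II)}\quad\eta_Y(w)=0.$$
Indeed, these relations make (3) vanish. Conversely, for $Y=\{b\}$ they are trivial because $fb=b$. For any other block they are $\partial(b,x,w)=0$ and $\partial(x,b,w)=0$.

In particular $Q_0\cong\mathbb Z^R$. From now on let $n\ge1$.

The relations for $Y$ involve only words beginning in $Y$. So $Q_n=\bigoplus_YQ_n^Y$, where $Q_n^Y$ is generated by those words. In Steps 2 and 3 we fix $Y$ and drop it from the subscripts. Let $P\subset C_{n-1}$ be the span of the words beginning in $Y$, and define a homomorphism
$$t\colon P\to C_n,\qquad t(w)=(fw_0,w).$$
By its definition, $\theta(w)$ lies in $t(P)$ for every $w\in W_n$.

### Step 2. The relations (I)

First take a tail $w\in W_n$ beginning in $Y$. By (2), its relations read $(fx,w)=(x,w)+t(w)$, and they involve only words with tail $w$. This is the presentation in the Lemma for $A=\mathbb Z$, $\tau=1$ and $e_x=(x,w)$, with the extra relation $e_{w_0}=0$. Note that the extra relation identifies $\tau$ with $e_{fw_0}=t(w)$. So this tail contributes $\mathbb Z_\ell\oplus\mathbb Z^{r-1}$, with $\mathbb Z_\ell$ generated by $t(w)$.

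Now adjoin the words with the remaining tails $w$, one tail at a time. Apply the Lemma with $A$ the group built so far and $\tau=\theta(w)$. Since $\tau\in t(P)$, we already have $\ell\tau=0$. So each such tail just adds a summand $\mathbb Z^r$.

Thus the group spanned by the words beginning in $Y$, modulo (I), is
$$P/\ell P\ \oplus\ \mathbb Z^{\,rc_n-\operatorname{rk}P},\tag{4}$$
where the first summand is embedded by $t$.

### Step 3. The relations (II)

Let $y\in Y$ and let $u$ be a word with $n-1$ letters. Relation (I) for $x=y$ and $w=(fy,u)$ says that
$$(y,fy,u)=-t(fy,u).$$
If $(fy,u)$ is not reduced, this still holds, since both sides are zero.

By (2), relation (II) matters only for $w=(x,v)$ with $x\in Y$ and $v\in W_{n-1}$. We may allow $x=v_0$, since then the first two terms of $\eta(x,v)$ are $(x,fx,v)$ and $-(x,fx,v)$, and all later terms are non-reduced. Applying the last display to each term, we obtain in the group (4)
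$$\eta(x,v)=(x,fx,v)-\sum_{i:\,v_i\in Y}(-1)^i(v_i,fv_i,v_i,d^iv)=t\big(\theta(v)-(fx,v)\big).\tag{5}$$
So imposing (II) replaces $P/\ell P$ in (4) by $M/\ell M$, where $M$ is $P$ modulo the relations
$$(fx,v)=\theta(v)\qquad(x\in Y,\ v\in W_{n-1}).$$

We claim that $M$ is free of rank $sc_{n-1}$. Take as generators all $(y,v)$ with $y\in Y$ and $v\in W_{n-1}$. For each tail $v$, the relations identify all the $(y,v)$ with $y\in f(Y)$. This leaves $s+1$ generators with tail $v$, and one further relation.

* If $v$ begins in $Y$, then $\theta(v)=(fv_0,v)$ is itself one of the identified words. The further relation is the normalization $(v_0,v)=0$.
* Otherwise, the further relation equates the merged generator with $\theta(v)$. This is a combination of generators whose tails begin in $Y$, and it is zero if $v$ is empty.

In both cases the relation eliminates exactly one generator with tail $v$. This proves the claim, and therefore
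$$Q_n^Y\cong\mathbb Z_\ell^{\,sc_{n-1}}\oplus\mathbb Z^{\,rc_n-\operatorname{rk}P}.$$

### Step 4. From cokernels to homology

As $Y$ runs over the blocks, the numbers $r$ add up to $R$ and the ranks of $P$ add up to $c_n$. So for $n\geq1$ the group $Q_n$ has rank $(R-1)c_n$ and has the torsion shown in (1). Consider the exact sequence
$$0\to H_n^N(X)\to Q_n\xrightarrow{\ \partial\ }C_{n-1}\to Q_{n-1}\to0.$$
The group $C_{n-1}$ is free of rank $c_n$. Hence $H_n^N(X)$ has the same torsion as $Q_n$, and its rank is $(R-2)c_n+\operatorname{rk}Q_{n-1}$. For $n=1$ this is $(R-2)|X|+R$. For $n\ge2$ it is
$$(R-2)c_n+(R-1)c_{n-1}=\big((R-2)|X|+1\big)c_{n-1}.$$
This proves Theorem 1, and with it Theorem A. ∎

## 3. Proof of Theorem B

In the unnormalized complex $(x,x)=\partial(x,x,x)$, so $H_1(X)=H_1^N(X)=\ker(\partial\colon Q_1\to C_0)$.

Step 1 does not use finiteness. For $n=1$, each nontrivial relation either is a relation of a single $X_i^+$, or reads $(fx,y)=(x,y)$ with $x\in X_i$, $y\in X_j$ and $i\ne j$. Hence
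$$Q_1(X)=F\oplus\bigoplus_iQ_1(X_i^+).$$
Here $F$ is free on the pairs $(x,y)$ in which $x$ is a chosen representative of an orbit in some $X_i$, and $y\in X_j$ with $j\neq i$.

Replace each of these basis elements by the cycle $(x,y)-(b,y)$. The sum remains direct, and now $\partial F=0$. Moreover $\partial$ maps $Q_1(X_i^+)$ into $\mathbb ZX_i$, and these subgroups of $C_0$ are independent. Taking kernels gives the stated decomposition.

To realize $\bigoplus_i\mathbb Z_{k_i}$, let $X_i$ consist of a cycle of length $k_i$ and one more point that maps into the cycle. Then $s_{X_i}=1$ and $\ell_{X_i}=k_i$, and Theorem 1 gives the required torsion. ∎

## 4. All finite block spindles

If there is only one block, the normalized differential is zero. The other cases are as follows.

**Theorem 2.** *Let $X$ be a finite block spindle with at least two blocks. Then $H_0^N(X)\cong\mathbb Z^R$, and for $n\ge1$ the following hold.*

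*(a) If there are at least three blocks, then $H_n^N(X)$ is given by (1).*

*(b) If there are exactly two blocks $Y$ and $Z$, then $H_n^N(X)$ is the direct sum of the right side of (1) and*
$$\mathbb Z_g^{\,c_n-(s_Y+s_Z)c_{n-1}},\qquad g=\gcd(\ell_Y,\ell_Z).$$

*Consequently $H^N_{n+1}(X)\cong H^N_n(X)^{\oplus(|X|-1)}$ for $n\ge2$.*

*Proof.* Formulas (2) and (3) hold for every block spindle, and (3) gives $Q_0\cong\mathbb Z^R$. The block $\{b\}$ was used only to deduce (I) and (II) from (3).

(a) Given $x\in Y$ and $w\in W_n$, choose $a$ in a block $Z\ne Y$ that does not contain $w_0$. Then $\eta_Z(w)=0$ by (2), so (3) gives (I). Now (3) for arbitrary $a$ gives (II). Steps 2–4 apply unchanged.

(b) Let $w$ begin in $Y$. By (2) and (3), the relations with tail $w$ are (I) for $x\in Y$, together with
$$(fx,w)=(x,w)+\theta_Z(w)+\eta_Y(w)\qquad(x\in Z).$$
The same holds with $Y$ and $Z$ exchanged.

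Start with the words whose first two letters lie in the same block, subject to (I). By the first paragraph of Step 2, they give the direct sum of $P_Y/\ell_YP_Y$, $P_Z/\ell_ZP_Z$ and a free group. Identity (5) holds in this group, since it used only these relations.

Now adjoin the remaining words by the Lemma. A tail $w$ beginning in $Y$ adds $\mathbb Z^{r_Z}$, as before. It also imposes $\ell_Z(\theta_Z(w)+\eta_Y(w))=0$. As $\ell_Z\theta_Z(w)=0$ already, this says $\ell_Z\eta_Y(w)=0$.

So the free part of $Q_n$ is unchanged. By (5), the torsion coming from $Y$ is
$$P_Y/(\ell_YP_Y+\ell_ZK_Y),\qquad K_Y=\ker(P_Y\to M_Y).$$
Since $M_Y$ is free, $P_Y\cong M_Y\oplus K_Y$, and this group is $M_Y/\ell_YM_Y\oplus K_Y/gK_Y$. The same holds for $Z$. Finally,
$$\operatorname{rk}K_Y+\operatorname{rk}K_Z=c_n-(s_Y+s_Z)c_{n-1},$$
and Step 4 gives (b).

For $n\ge2$, every exponent in (a) and (b) is a multiple of $c_{n-1}$ by a factor independent of $n$. This gives the last assertion. ∎

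**Example.** Take two blocks of size two, with $f$ a transposition on each. Theorem 2 gives $H_1\cong\mathbb Z^2\oplus\mathbb Z_2^4$ and $H_2^N\cong\mathbb Z^4\oplus\mathbb Z_2^{12}$. After adding the degenerate summand $\mathbb Z^4$ in degree two, these agree with the computer calculation reported in the introduction of [CPP].

## References

Statement numbers for [CPP] refer to the arXiv version.

[CMP] A. S. Crans, S. Mukherjee and J. H. Przytycki, *On homology of associative shelves*, J. Homotopy Relat. Struct. 12 (2017), 741–763. arXiv:1603.08590.

[CPP] A. S. Crans, J. H. Przytycki and K. K. Putyra, *Torsion in one-term distributive homology*, Fund. Math. 225 (2014), 75–94. arXiv:1306.1506.

[P] J. H. Przytycki, *Distributivity versus associativity in the homology theory of algebraic structures*, Demonstratio Math. 44 (2011), no. 4. arXiv:1109.4850.

[PP] J. H. Przytycki and K. K. Putyra, *The degenerate distributive complex is degenerate*. arXiv:1411.5905.

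[PS] J. H. Przytycki and A. S. Sikora, *Distributive products and their homology*. arXiv:1105.3700.
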